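# A short proof of the risk asymptotics of optimal self-distillation in ridge regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang, Patil and Rinaldo determined the asymptotic risk and mixing weight of optimally self-distilled ridge regression, for anisotropic features and an arbitrary response. We give a short, self-contained proof. It needs only fourth moments, and its only outside tools are the Sherman–Morrison formula and the Efron–Stein inequality. The argument also shows that their one-shot estimator of the optimal risk is consistent, while their estimator of the optimal weight must be divided by an explicit factor.

## 1. The theorem

Let $(x_i,y_i)$, $i\le n$, be independent copies of $(x,y)\in\mathbb R^p\times\mathbb R$, where $p/n\to\gamma\in(0,\infty)$. The law of $(x,y)$ may depend on $n$.

**Assumption.** We have $x=\Sigma^{1/2}z$, where $z$ has independent coordinates of mean 0 and variance 1. For a constant $M$,
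$$M^{-1}I\preceq\Sigma\preceq MI,\qquad \mathbb Ez_j^4\le M,\qquad \mathbb Ey^4\le M.$$

Nothing is assumed about how $y$ depends on $x$. Put $\beta=\Sigma^{-1}\mathbb E[xy]$ and $\sigma^2=\mathbb E(y-x^\top\beta)^2$. Both are bounded, since $\mathbb Ey^2=\sigma^2+\beta^\top\Sigma\beta$.

Let $X$ be the design matrix and $Y$ the label vector. Write $|\cdot|$ for the Euclidean norm, $\hat\Sigma=X^\top X/n$ and $Q_\lambda=(\hat\Sigma+\lambda)^{-1}$. The *teacher* is the ridge estimator $\beta_\lambda=Q_\lambda X^\top Y/n$. The *student* with weight $\xi\in\mathbb R$ is the minimizer over $a$ of
$$(1-\xi)|Y-Xa|^2/n+\xi|X\beta_\lambda-Xa|^2/n+\lambda|a|^2 .$$

The risk of $a$ is $\mathbb E_0(y_0-x_0^\top a)^2$, where $\mathbb E_0$ averages over a fresh copy $(x_0,y_0)$. Let $R$ and $R_{\rm pd}$ be the risks at $\xi=0$ and $\xi=1$, and let $C$ be the $\mathbb E_0$-mean of the product of those two prediction errors. Let $\xi^\star$ be an optimal weight and $R^\star$ its risk.

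Write $\overline{\rm tr}={\rm tr}/p$. Let $\kappa=\kappa_\lambda>0$ and $G=G_\lambda=(\Sigma+\kappa)^{-1}$ be determined by
$$\kappa=\lambda+\gamma\kappa\,\overline{\rm tr}(\Sigma G).\tag{1}$$
As in [DPR], set
$$t_j=\gamma\,\overline{\rm tr}(\Sigma^2G^j),\quad q_j=\beta^\top G^j\Sigma\beta,\quad b=(1-t_2)^{-1},\quad E=\kappa-b\lambda+b^2\kappa\lambda t_3,$$
$$u_2=t_2b,\qquad u_3=t_3b^3,\qquad u_4=t_4b^4+2t_3^2b^5,$$
$$a_2=bE^2+\kappa^2\lambda^2(b^4t_4+b^5t_3^2),\qquad a_3=2b^2\kappa\lambda E,\qquad a_4=b^3\kappa^2\lambda^2,$$
and
$$\begin{aligned}
\mathcal R&=\kappa^2bq_2+\sigma^2(1+u_2),\\
\mathcal C&=2\kappa^2bq_2-\kappa bEq_2-\kappa^2b^2\lambda q_3+\sigma^2(1+u_2-\lambda u_3),\\
\mathcal R_{\rm pd}&=4\kappa^2bq_2-4\kappa bEq_2-4\kappa^2b^2\lambda q_3+a_2q_2+a_3q_3+a_4q_4\\
&\qquad+\sigma^2(1+u_2-2\lambda u_3+\lambda^2u_4),\\
\mathcal D&=\mathcal R+\mathcal R_{\rm pd}-2\mathcal C .
\end{aligned}$$
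These quantities depend on $n$. We write $A\simeq B$ when $A-B\to0$ in probability.

**Theorem 1** (the "Risk asymptotics" theorem of [DPR, §3.2]). *Fix $\lambda>0$.*

1. *$R\simeq\mathcal R$, $C\simeq\mathcal C$ and $R_{\rm pd}\simeq\mathcal R_{\rm pd}$.*
2. *If $\mathbb Ey^2>0$, then $\mathcal D>0$ and $R^\star\simeq\mathcal R-(\mathcal R-\mathcal C)^2/\mathcal D$.*
3. *If $\liminf\mathbb Ey^2>0$, then $\xi^\star\simeq(\mathcal R-\mathcal C)/\mathcal D$.*

Nondegeneracy is implicit in [DPR] and cannot be dropped. If $y\equiv0$, the formulas read $0/0$. If $\mathbb P(y\neq0)=n^{-2}$, then with probability tending to one all labels vanish and every weight is optimal.

## 2. Previous work and what is new

Theorem 1 is the main asymptotic result of [DPR]. The limit of $R$ alone is classical in the linear model [DW, HMRT]. The proof in [DPR] has three parts.

- It expands each risk into bias, variance and cross terms.
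- It controls the terms containing $y-x^\top\beta$, which may depend on $x$, by concentration lemmas of Patil and Du [PD]. These extend [BMR].
- It obtains a deterministic equivalent for $Q_\lambda\Sigma Q_\mu$ from an anisotropic local law for a block linearization, and differentiates it.

Two-resolvent equivalents also appear in [ABZPP]. Stark and Dörnemann [SD] recently proved one, with rates, under fourth moments. They replace the middle $\Sigma$ by $\hat\Sigma$, using averaging bounds for leave-one-out quadratic forms, and then take a divided difference. Their result can replace the block linearization. It concerns deterministic test matrices, so the first two parts remain. Lecoiu, Mukherjee and Sur [LMS] treat general spectral shrinkage, but assume a linear model with independent noise and more than eight moments for the features. I know of no other proof of Theorem 1 for arbitrary responses.

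**What is new.** The proof below removes the expansion, the concentration lemmas and the two-resolvent matrix equivalent. It cites no random matrix theorem. A single scalar rule, (9), exchanges a training residual for a leave-one-out residual inside an expectation. Applying it to a feature, to the label and to another residual gives the whole limit, including equation (1). The response is never split into signal and noise in any estimate, so misspecification costs nothing.

The hypotheses are slightly weaker than those of [DPR], which ask for moments above four, identically distributed coordinates and a centered response. We also prove the lower bound on $\mathcal D$ needed to pass to ratios. Section 4 corrects the tuning theorem of [DPR].

**Borrowed ideas.** The tangent identity (2) and the differentiation in two penalties come from [DPR]. Comparing test error with rescaled training error is the idea of generalized cross-validation [GHW, HMRT, PRT]. The divided difference is a scalar counterpart of the step in [SD]. Deriving (1) by rank-one updates is standard (see [Y]), as is first using an expected quadratic form in place of the fixed point (see [LLC]).

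## 3. Proof of Theorem 1

Write $\|W\|_q=(\mathbb E|W|^q)^{1/q}$ for random scalars and vectors. Implied constants depend only on $M$, the penalties and $\sup p/n$.

We use the Efron–Stein inequality in the following form [BLM, Theorem 3.1]. If $Z,Z_1,\dots,Z_n$ are square-integrable functions of independent observations, and $Z_i$ does not involve the $i$th observation, then
$${\rm Var}\,Z\le\sum_i\|Z-Z_i\|_2^2 .$$

### Step 0. Reduction to one function

Since $\partial_\lambda\beta_\lambda=-Q_\lambda\beta_\lambda$ and $Q_\lambda\hat\Sigma=I-\lambda Q_\lambda$, the student is
$$(1-\xi)\beta_\lambda+\xi Q_\lambda\hat\Sigma\beta_\lambda=\beta_\lambda+\xi\lambda\,\partial_\lambda\beta_\lambda.\tag{2}$$
Its risk is therefore $R+\xi\lambda R'+\xi^2D$, where $\lambda R'=2(C-R)$ and $D=R+R_{\rm pd}-2C$. When $D>0$,
$$\xi^\star=\frac{R-C}{D}=-\frac{\lambda R'}{2D},\qquad R^\star=R-\frac{(R-C)^2}{D}=R-\frac{(\lambda R')^2}{4D}.\tag{3}$$
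This calculation holds for any test law with finite second moments. It is the strict improvement theorem and sign rule of [DPR, §2.3].

Define the cross risk
$$K(\lambda,\mu)=\mathbb E_0\big[(y_0-x_0^\top\beta_\lambda)(y_0-x_0^\top\beta_\mu)\big]=\sigma^2+(\beta_\lambda-\beta)^\top\Sigma(\beta_\mu-\beta).$$
By (2), at the point $(\lambda,\lambda)$,
$$R=K,\qquad C=K+\lambda\partial_1K,\qquad R_{\rm pd}=K+2\lambda\partial_1K+\lambda^2\partial_1\partial_2K.\tag{4}$$
We will show that $K$ is approximated, together with its derivatives, by
$$\mathcal K(\lambda,\mu)=\frac{\sigma^2+\kappa_\lambda\kappa_\mu\,\beta^\top\Sigma G_\lambda G_\mu\beta}{1-t(\lambda,\mu)},\qquad t(\lambda,\mu)=\gamma\,\overline{\rm tr}(\Sigma^2G_\lambda G_\mu).$$

We record some facts about $\kappa$. Equation (1) says that $\phi(\kappa)=1$, where
$$\phi(k)=\lambda/k+\gamma\,\overline{\rm tr}\,\Sigma(\Sigma+k)^{-1}$$
decreases strictly from $\infty$ to $0$. So $\kappa$ exists and is unique, and $\lambda\le\kappa\le\lambda+\gamma M$. Subtracting (1) at two penalties, and using $\Sigma G_\mu\preceq I$, gives
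$$\mu-\lambda=(\kappa_\mu-\kappa_\lambda)\big(1-t(\lambda,\mu)\big),\qquad 1-t(\lambda,\mu)\ge\lambda/\kappa_\lambda.\tag{5}$$
In particular, $\kappa'=b$ and $G'=-bG^2$.

### Step 1. Leaving one observation out

For deterministic symmetric $A$, expanding the square gives
$${\rm Var}(z^\top Az)=\sum_j(\mathbb Ez_j^4-1)A_{jj}^2+2\sum_{j\ne l}A_{jl}^2 .$$
Hence
$${\rm Var}(x^\top Ax)=O(p\|A\|_{\rm op}^2),\qquad \|x^\top u\|_4=O(\|u\|_4)\quad\text{for $u$ independent of $x$}.\tag{6}$$
The second bound follows from the rank-one case of the expansion, after conditioning on $u$.

A superscript $(i)$ means that observation $i$ is deleted while the normalization $1/n$ is kept. Suppressing $\lambda$ where possible, put
$$r_i=y_i-x_i^\top\beta_\lambda,\qquad e_i=y_i-x_i^\top\beta_\lambda^{(i)},\qquad d_i=x_i^\top Q^{(i)}x_i/n\ge0 .$$
Subtract the two sets of normal equations, and then multiply by $x_i^\top$. This gives the first two identities below. The third is Sherman–Morrison.
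$$\beta_\lambda-\beta_\lambda^{(i)}=\frac{r_i}{n}Q^{(i)}x_i,\qquad r_i=\frac{e_i}{1+d_i},\qquad Q^{(i)}-Q=\frac{Q^{(i)}x_ix_i^\top Q^{(i)}}{n(1+d_i)}.\tag{7}$$

Comparing the ridge objective with its value at $0$ shows that $|\beta_\lambda|^2$ and $|\beta_\lambda^{(i)}|^2$ are at most $|Y|^2/(n\lambda)$. So both vectors are bounded in $L^4$. Also $|Q^{(i)}x_i|^2\le nd_i/\lambda$, so (7) gives $|\beta_\lambda-\beta_\lambda^{(i)}|^2\le e_i^2/(n\lambda)$. With (6), we obtain
$$\|r_i\|_4\le\|e_i\|_4=O(1),\qquad \|\beta_\lambda-\beta_\lambda^{(i)}\|_4=O(n^{-1/2}).\tag{8}$$

**Lemma 1.** *For fixed $\lambda,\mu>0$, we have $\|K-K^{(i)}\|_2=O(1/n)$. Hence ${\rm Var}\,K=O(1/n)$.*

*Proof.* With $\delta_\lambda=\beta_\lambda-\beta_\lambda^{(i)}$,
$$K-K^{(i)}=\delta_\lambda^\top\Sigma(\beta_\mu^{(i)}-\beta)+\delta_\mu^\top\Sigma(\beta_\lambda^{(i)}-\beta)+\delta_\lambda^\top\Sigma\delta_\mu .$$
The first term equals $r_i\,x_i^\top u/n$, where $u=Q_\lambda^{(i)}\Sigma(\beta_\mu^{(i)}-\beta)$ is independent of $x_i$ and bounded in $L^4$. The second term has the same form. By Cauchy–Schwarz, (6) and (8), all three terms are $O(1/n)$ in $L^2$. Now apply Efron–Stein. ∎

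Let $k=\lambda(1+\mathbb Ed_1)$. It lies in $[\lambda,\lambda+Mp/n]$ and does not depend on the labels.

**Lemma 2** (exchange rule). *We have $\|(1+d_1)^{-1}-\lambda/k\|_2=O(n^{-1/2})$. Hence, for every random variable $W\in L^4$,*
$$\frac1\lambda\,\mathbb E[r_1W]=\frac1k\,\mathbb E[e_1W]+O\big(n^{-1/2}\|W\|_4\big).\tag{9}$$

*Proof.* Let $\tau={\rm tr}(\Sigma Q)/n$. By (7),
$$|\tau-\tau^{(i)}|\le\frac{M|Q^{(i)}x_i|^2}{n^2(1+d_i)}\le\frac M{n\lambda},$$
so ${\rm Var}\,\tau=O(1/n)$ by Efron–Stein. Conditioning on $Q^{(1)}$ in (6) gives $\|d_1-\tau^{(1)}\|_2=O(n^{-1/2})$. Thus ${\rm Var}\,d_1=O(1/n)$. The first claim follows because $d\mapsto(1+d)^{-1}$ is 1-Lipschitz on $[0,\infty)$.

For (9), use $r_1=e_1/(1+d_1)$ and Hölder's inequality with exponents $2,4,4$. ∎

### Step 2. Three uses of the exchange rule

**(a) Against a feature.** The normal equations read $\lambda\beta_\lambda=\frac1n\sum_ir_ix_i$. Take $W=u^\top x_1$ in (9), where $u$ is a deterministic unit vector. By exchangeability,
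$$k\,u^\top\mathbb E\beta_\lambda=\mathbb E[e_1\,u^\top x_1]+O(n^{-1/2})=u^\top\Sigma\big(\beta-\mathbb E\beta_\lambda^{(1)}\big)+O(n^{-1/2}).$$
The error is uniform in $u$, and by (8) we may drop the superscript. Therefore
$$\big|\mathbb E\beta_\lambda-(\Sigma+k)^{-1}\Sigma\beta\big|=O(n^{-1/2}).\tag{10}$$

This estimate also identifies $k$. Apply it with the response replaced by the $j$th coordinate of $x$, whose fourth moment is bounded uniformly in $j$ by (6). Then $k$ is unchanged, $\beta$ is the $j$th basis vector, and $\beta_\lambda=Q\hat\Sigma\beta$. So the diagonal entries of $\mathbb E[Q\hat\Sigma]-(\Sigma+k)^{-1}\Sigma$ are uniformly $O(n^{-1/2})$. By (7), $x_i^\top Qx_i/n=d_i/(1+d_i)$. Summing the diagonal entries gives
$$\gamma\,\overline{\rm tr}\,\Sigma(\Sigma+k)^{-1}\simeq\frac1n\mathbb E\,{\rm tr}(Q\hat\Sigma)=\mathbb E\frac{d_1}{1+d_1}\simeq1-\frac\lambda k .$$
That is, $\phi(k)\simeq1=\phi(\kappa)$. Both summands of $\phi$ decrease, so $\lambda|1/k-1/\kappa|\le|\phi(k)-\phi(\kappa)|$. As $k$ and $\kappa$ are bounded, $k\simeq\kappa$. We may now replace $k$ by $\kappa$ in Lemma 2 and in (10), with $o(1)$ in place of $n^{-1/2}$.

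**(b) Against the label.** Let $P_\lambda=(XX^\top/n+\lambda)^{-1}$. The residual vector is $Y-X\beta_\lambda=\lambda P_\lambda Y$. Put $F(\lambda)=Y^\top P_\lambda Y/n$. Taking $W=y_1$ and using (8) and (10),
$$\mathbb EF(\lambda)=\frac{\mathbb E[r_1y_1]}\lambda\simeq\frac{\mathbb E[e_1y_1]}\kappa=\frac{\mathbb Ey^2-\beta^\top\Sigma\,\mathbb E\beta_\lambda^{(1)}}\kappa\simeq\frac{\sigma^2}\kappa+\beta^\top\Sigma G\beta=:\mathcal F(\lambda).\tag{11}$$
The last step uses $\Sigma-\Sigma G\Sigma=\kappa\Sigma G$.

**(c) Against another residual.** Observation 1 is a fresh test point for the leave-one-out fits, so $\mathbb EK^{(1)}(\lambda,\mu)=\mathbb E[e_1(\lambda)e_1(\mu)]$. Use Lemma 1, and then (9) once at each penalty:
$$K(\lambda,\mu)\simeq\mathbb E[e_1(\lambda)e_1(\mu)]\simeq\frac{\kappa_\lambda\kappa_\mu}{\lambda\mu}\,\mathbb E[r_1(\lambda)r_1(\mu)]=\kappa_\lambda\kappa_\mu\,\frac{\mathbb E[Y^\top P_\lambda P_\mu Y]}n .$$
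For $\lambda\ne\mu$ we have $P_\lambda P_\mu=(P_\lambda-P_\mu)/(\mu-\lambda)$. So (11) gives
$$K(\lambda,\mu)\simeq\kappa_\lambda\kappa_\mu\,\frac{\mathcal F(\lambda)-\mathcal F(\mu)}{\mu-\lambda}=\mathcal K(\lambda,\mu)\qquad(\lambda\neq\mu).\tag{12}$$
The equality follows from $G_\lambda-G_\mu=(\kappa_\mu-\kappa_\lambda)G_\lambda G_\mu$ and (5).

### Step 3. Passing to derivatives

Call a sequence of random smooth functions on $(0,\infty)^2$ *tame* if each partial derivative, of any order, has supremum norm $O_{\mathbb P}(1)$ on each compact set.

**Lemma 3.** *If $\Delta_n$ is tame and $\Delta_n\simeq0$ at each point of a dense set, then $\Delta_n$ and all its partial derivatives are $\simeq0$ at every point.*

*Proof.* Fix a point $a$ and a coordinate unit vector $s$. For small $\eta>0$, choose $a'$ in the dense set within distance $\eta$ of $a$. By Taylor's theorem,
$$|\Delta_n(a)|\le|\Delta_n(a')|+\eta L_n,\qquad |\partial_s\Delta_n(a)|\le\frac{|\Delta_n(a+\eta s)-\Delta_n(a)|}\eta+\eta L_n,$$
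where $L_n=O_{\mathbb P}(1)$ does not depend on $\eta$. Let $n\to\infty$ and then $\eta\to0$. The first bound gives $\Delta_n\simeq0$ at every point. The second then gives $\partial_s\Delta_n\simeq0$ at every point. Iterate. ∎

The function $K$ is tame because
$$|\partial_\lambda^j\beta_\lambda|=j!\,|Q_\lambda^j\beta_\lambda|\le j!\,\lambda^{-j-1/2}|Y|/\sqrt n .$$
The function $\mathcal K$ is tame because $\kappa'=b$ and $G'=-bG^2$, while $\kappa$, $G$, $b$ and $(1-t)^{-1}$ are locally bounded uniformly in $n$ by (5). By (12) and Lemma 3, the identities (4) hold up to $o_{\mathbb P}(1)$ with $\mathcal K$ in place of $K$.

### Step 4. Reading off the formulas

Write $\mathcal K=B\,\langle h_\lambda,h_\mu\rangle$, where
$$B=(1-t)^{-1},\qquad h_\lambda=(\sigma,\ \kappa\Sigma^{1/2}G\beta)\in\mathbb R^{1+p}.$$
Put $\rho=b^2t_3$ and $w=b^4t_4+b^5t_3^2$. On the diagonal, $\partial_1t=\partial_2t=-bt_3$ and $\partial_1\partial_2t=b^2t_4$. Therefore
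$$B=b=1+u_2,\qquad \partial_1B=\partial_2B=-b\rho=-u_3,\qquad \partial_1\partial_2B=b\rho^2+w=u_4 .$$
Let $h=h_\lambda$ and
$$g=h+\lambda(h'-\rho h)=\Big(\sigma(1-\lambda\rho),\ \Sigma^{1/2}\big[(2\kappa-E)G-\lambda b\kappa G^2\big]\beta\Big).$$
By the product rule, the three expressions in (4), evaluated for $\mathcal K$, are
$$b|h|^2,\qquad b\langle h,g\rangle,\qquad b|g|^2+\lambda^2w|h|^2.\tag{13}$$
Here
$$\begin{aligned}
|h|^2&=\sigma^2+\kappa^2q_2,\\
\langle h,g\rangle&=\sigma^2(1-\lambda\rho)+\kappa(2\kappa-E)q_2-\lambda b\kappa^2q_3,\\
|g|^2&=\sigma^2(1-\lambda\rho)^2+(2\kappa-E)^2q_2-2\lambda b\kappa(2\kappa-E)q_3+\lambda^2b^2\kappa^2q_4 .
\end{aligned}$$
Substituting shows that the quantities (13) are exactly $\mathcal R$, $\mathcal C$ and $\mathcal R_{\rm pd}$. This proves part 1.

We have $w\ge t_4\ge\gamma M^{-2}(M+\kappa)^{-4}$ and $|h|^2\ge\kappa^2(M+\kappa)^{-2}\,\mathbb Ey^2$. So, for a constant $c>0$,
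$$\mathcal D=b|g-h|^2+\lambda^2w|h|^2\ge c\,\mathbb Ey^2.\tag{14}$$
If $\liminf\mathbb Ey^2>0$, parts 2 and 3 now follow from part 1 and (3).

By passing to subsequences, it remains only to prove part 2 when $\mathbb Ey^2\to0$. In that case $0\le R^\star\le R\simeq\mathcal R\le b\,\mathbb Ey^2\to0$. Also $0\le(\mathcal R-\mathcal C)^2/\mathcal D\le\mathcal R$, by (13), (14) and Cauchy–Schwarz. So both sides in part 2 tend to zero. ∎

## 4. One-shot tuning

This section is not needed for Theorem 1. Let $H=I-\lambda P_\lambda$ be the hat matrix, and put
$$\hat r=\frac{(I-H)Y}{1-{\rm tr}H/n},\qquad \hat r_{\rm pd}=\frac{(I-H^2)Y}{1-{\rm tr}H^2/n}.$$
The one-shot estimators $\hat\xi$ and $\hat R^\star$ of [DPR, §4] are the minimizer and the minimum of $|(1-\xi)\hat r+\xi\hat r_{\rm pd}|^2/n$. The February 2026 version of [DPR] states that both are consistent. The statement about $\hat\xi$ needs a correction. Other tuning rules for spectral shrinkage appear in [LMS, LGH], and I claim no priority for consistent tuning as such.

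**Theorem 2.** *Fix $\lambda>0$ and suppose $\liminf\mathbb Ey^2>0$. Let $\omega=(n-{\rm tr}H^2)/(n-{\rm tr}H)$. Then*
$$\hat R^\star\simeq R^\star,\qquad \hat\xi/\omega\simeq\xi^\star,\qquad \omega\simeq2-\lambda b/\kappa .$$

*Proof.* Let $v=v_\lambda={\rm tr}P_\lambda/n$, so that $\hat r=\hat r_\lambda=P_\lambda Y/v$. Since $I-H^2=\partial_\lambda(\lambda^2P_\lambda)$,
$$\omega=\frac{(\lambda^2v)'}{\lambda v}=2+\frac{\lambda v'}v,\qquad \hat r_{\rm pd}=\frac{(\lambda^2v\,\hat r)'}{(\lambda^2v)'}=\hat r+\frac\lambda\omega\,\hat r' .$$
Hence $(\hat\xi/\omega,\hat R^\star)$ is given by (3) and (4) with $K$ replaced by $\hat K(\lambda,\mu)=\hat r_\lambda^\top\hat r_\mu/n$. For $\lambda\ne\mu$,
$$\hat K(\lambda,\mu)=\frac{F(\lambda)-F(\mu)}{(\mu-\lambda)\,v_\lambda v_\mu}.$$

We have $\lambda v=\frac1n\sum_i(1+d_i)^{-1}$, so $v\simeq1/\kappa$ by Lemma 2 and Step 2(a). Next, $\lambda F(\lambda)$ is the minimum of the ridge objective. Deleting observation $i$ lowers this minimum by an amount in $[0,e_i^2/n]$. So ${\rm Var}\,F=O(1/n)$ by Efron–Stein, and $F\simeq\mathcal F$ by (11). The equality in (12) now gives $\hat K\simeq\mathcal K$ off the diagonal.

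By Jensen's inequality, $1/v\le\lambda+{\rm tr}(XX^\top)/n^2=O_{\mathbb P}(1)$. Together with $\|P_\lambda\|_{\rm op}\le1/\lambda$, this shows that $\hat K$ and $v$ are tame. Apply Lemma 3 to $\hat K-\mathcal K$. With (14) and Theorem 1, this gives the first two claims. Applied to $v-1/\kappa$, Lemma 3 gives $v'\simeq-b/\kappa^2$, and hence the third claim. ∎

**The factor $\omega$ is necessary.** Take $\Sigma=I$, $\gamma=1$ and $\lambda=1/2$, with $x$ and $y$ independent standard Gaussians. Then
$$\beta=0,\qquad \kappa=1,\qquad b=\tfrac43,\qquad u_3=\tfrac8{27},\qquad u_4=\tfrac{80}{243}.$$
Theorem 1 gives $\xi^\star\to u_3/(\lambda u_4)=9/5$. Theorem 2 gives $\omega\to4/3$, so $\hat\xi\to12/5$. The gap in [DPR, Appendix C.2] is the use of the ridge leave-one-out shortcut for the two-stage smoother $H^2$.
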